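# The exact range of adaptive minimaxity of nonparametric maximum likelihood empirical Bayes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the empirical Bayes estimator of $n$ normal means whose prior is the unrestricted nonparametric maximum likelihood estimator. Jiang and Zhang (2009) proved that it is asymptotically minimax over $\ell_p$ balls, except possibly for radii within powers of $\log n$ of two extremes. We settle both extremes. Over very sparse classes the maximum risk is asymptotic to the minimax risk plus $\gamma(2\log n)^{3/2}$, for a universal constant $\gamma>0$. For widely spread means no logarithmic factor is needed. As a result, the estimator is asymptotically minimax over the $\ell_p$ ball of normalized radius $C_n$ if and only if $n^{-1/r}(\log n)^{(r+1)/(2r)}\ll C_n\ll n$, where $r=\min(p,2)$. The proofs extend to arbitrary priors an analysis of the marginal likelihood score that was developed for the horseshoe.

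## 1 Introduction

An empirical Bayes method that searches over all priors can exploit any structure in a large collection of parameters, but it can also fit noise. We measure this cost in the normal means model, where one observes

$$Y_i=\theta_i+\varepsilon_i,\qquad i=1,\dots,n,$$

with independent standard normal errors. The vector $\theta$ is deterministic and the loss is $\|\hat\theta-\theta\|^2$.

The general maximum likelihood empirical Bayes estimator (GMLEB) of Jiang and Zhang [9] is the posterior mean under the nonparametric maximum likelihood estimator (NPMLE) of the prior [12]. Write

$$\Theta_{p,C}=\Big\{\theta:\ n^{-1}\sum_i|\theta_i|^p\le C^p\Big\},\qquad 0<p<\infty.$$

Theorem 2 of [9] states that the maximum risk of the GMLEB over $\Theta_{p,C_n}$ is asymptotic to the minimax risk provided that

$$\frac{n^{1/(p\wedge2)}C_n}{(\log n)^{\kappa_1(p)}}\to\infty,\qquad \frac{C_n(\log n)^{\kappa_2(p)}}{n}\to0. \tag{1.1}$$

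Here $\kappa_2(p)=9/2+4/p$, and $\kappa_1(p)$ equals $1/2+4/p+3/p^2$, $13/4$ or $5/2$ for $p<2$, $p=2$ or $p>2$. Jiang and Zhang describe these powers as crude and leave the two ends of the range open. They also ask what the search over all priors costs when the means are very sparse.

Much has been learned about the NPMLE since then. Its risk theory has been extended to multivariate and heteroscedastic data [16, 17]. The passage from Hellinger distance to regret has been sharpened [3], as have the Hellinger rates [8], and the size of its support has been bounded [14, 6]. With the parameter space restricted to a fixed bounded set, it adapts to finitely supported priors [20]. To our knowledge, none of these works determines either end of (1.1). For i.i.d. bounded means the minimax regret is already at least of order $(\log n/\log\log n)^2$ [15]. The term $(\log n)^{3/2}$ found below is thus smaller than any regret bound that is uniform over bounded priors.

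We make three contributions. First, we determine the maximum risk over very sparse classes, including the leading constant. Second, we show that at the other end minimaxity holds exactly when $C_n=o(n)$. Third, we combine these results into a necessary and sufficient condition. For $\ell_1$ balls, for instance, $\kappa_1=15/2$ is replaced by $1$ and $\kappa_2=17/2$ by $0$, and neither can be improved.

The main idea comes from the study of the horseshoe by van der Pas, Szabó and van der Vaart [18], which has a precursor in [11]. They locate the maximum marginal likelihood estimator of a scale parameter by splitting its score in two. Each signal contributes a bounded amount, and the zero means produce a negative drift that dominates their fluctuations uniformly in the parameter. We apply this split to the score for the weights of an arbitrary prior. When the atom at $t$ is weighted by $t^2$, the drift dominates the loss on the zero means. The contribution of a signal to the score and its own loss then add up to at most $(2+o(1))\log n$, which gives the sharp constant.

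Two other ingredients are taken from the literature on mixture likelihood ratios. The stationary Gaussian approximation of the score on $|t|<\sqrt{(\log n)/2}$ goes back to [7, 2]; see also [10]. The Hermite expansion near the origin is as in [1].

Section 2 introduces the estimator and its score equation. Section 3 presents the risk bounds. The longer proofs are in the appendices.

### 1.1 Notation

The standard normal density is $\varphi$. The minimax risk over a set $\Theta$ is $\mathcal R(\Theta)$, and $\ell_0[s]$ is the set of vectors with at most $s$ nonzero coordinates. We abbreviate

$$u=\sqrt{2\log n},\qquad Q(\theta)=\sum_i\theta_i^2\wedge u^2,\qquad L_t(y)=e^{ty-t^2/2},\qquad K(t)=e^{-t^2/2}.$$

## 2 The nonparametric maximum likelihood estimator

For a probability measure $G$ on $\mathbb R$ let $f_G(y)=\int\varphi(y-t)\,dG(t)$. The NPMLE $\hat G$ maximizes $\prod_if_G(Y_i)$. It exists, is unique and has finite support [13]. Put $\hat f=f_{\hat G}$ and

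$$\ell(y)=\frac{\hat f(y)}{\varphi(y)}=\int L_t(y)\,d\hat G(t),\qquad \Pi(dt\mid y)=\frac{L_t(y)\,\hat G(dt)}{\ell(y)}.$$

The GMLEB is

$$\hat\theta_i=\int t\,\Pi(dt\mid Y_i)=\frac{\ell'(Y_i)}{\ell(Y_i)}.$$

It is translation equivariant. Throughout, $\hat G$ is the exact maximizer; our results do not cover the approximate maximizers that are also allowed in [9].

The score condition for $\hat G$ is [13]

$$\Psi(t):=\sum_i\frac{L_t(Y_i)}{\ell(Y_i)}=\sum_i\frac{\varphi(Y_i-t)}{\hat f(Y_i)}\le n,\qquad\text{with equality on the support of }\hat G. \tag{2.1}$$

Integrating against $g\,d\hat G$ gives, for every function $g$,

$$n\int g\,d\hat G=\sum_i\int g(t)\,\Pi(dt\mid Y_i). \tag{2.2}$$

A single observation contributes at most $\sup|g|$ to this equation, however large it is. This takes the place of the boundedness of the horseshoe score in [18].

**Lemma 2.1.** *For every sample:*

(i) $\ell(Y_i)\ge e^{Y_i^2/2}/n$, $\ \Pi(dt\mid Y_i)\le ne^{-(t-Y_i)^2/2}\hat G(dt)$, *and* $|\hat\theta_i-Y_i|\le u$.

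(ii) $\sum_{i:|Y_i-t|\ge r}\varphi(Y_i-t)/\hat f(Y_i)\le2ne^{-r^2/2}$ *for all $t\in\mathbb R$ and $r\ge0$.*

(iii) $\sum_i\int e^{(t-Y_i)^2/4}\,\Pi(dt\mid Y_i)\le3n$.

*Proof.* Part (i) is standard: take $t=Y_i$ in (2.1), and apply Jensen's inequality to $\int e^{(t-Y_i)^2/2}\Pi(dt\mid Y_i)\le n$.

If $Y_i\ge t+r$, then $\varphi(Y_i-t)\le e^{-r^2/2}\varphi(Y_i-t-r)$. So (ii) follows from (2.1) at $t+r$ and $t-r$. Integrating (ii) against $\hat G$ gives $\sum_i\Pi(|t-Y_i|\ge r\mid Y_i)\le2ne^{-r^2/2}$, which implies (iii). ∎

## 3 Risk bounds

### 3.1 Very sparse means

For a continuous function $z$ on a compact interval $J$ define

$$F(z,J)=\sup_\nu\Big\{\int z\,d\nu-\frac12\iint K(s-t)\,d\nu(s)\,d\nu(t)\Big\},$$

where $\nu$ ranges over the finite positive measures on $J$. Let $Z$ be the centered stationary Gaussian process with covariance function $K$, and set

$$F_L=\mathrm E\,F(Z,[0,L]),\qquad \gamma=\inf_{L\in\mathbb N}\frac{F_L}{6L}.$$

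By Lemma C.6, $1/(24\sqrt{2\pi})\le\gamma<\infty$.

**Theorem 3.1.** *Fix $A>0$. The following hold uniformly over all $\theta$ with $Q(\theta)\le u^A$.*

(i) $\mathrm E_\theta\|\hat\theta-\theta\|^2\le(1+o(1))\big(Q(\theta)+\gamma u^3\big)$.

(ii) *If also $\max_i|\theta_i|\le u-3\log u$, then, with $\bar\theta=n^{-1}\sum_i\theta_i$,*

$$\mathrm E_\theta\|\hat\theta-\theta\|^2=(1+o(1))\Big(\sum_i(\theta_i-\bar\theta)^2+\gamma u^3\Big).$$

*Proof.* See Appendix A. ∎

The order $u^3$ has a simple explanation. The NPMLE fits noise at a constant rate along the interval $|t|\le u/2$, and the fit near $t$ costs a multiple of $t^2$.

**Theorem 3.2.** *Fix $A>0$ and $0<p<\infty$. Let $\Theta_n$ be either $\ell_0[s_n]$ with $s_n\le(\log n)^A$, or $\Theta_{p,C_n}$ with $n^{1/(p\wedge2)}C_n\le(\log n)^A$. Then*

$$\sup_{\theta\in\Theta_n}\mathrm E_\theta\|\hat\theta-\theta\|^2=(1+o(1))\big(\mathcal R(\Theta_n)+\gamma(2\log n)^{3/2}\big).$$

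*Moreover $\mathcal R(\Theta_n)=(1+o(1))q_n+o(u^3)$, where $q_n=s_nu^2$ for $\ell_0[s_n]$, $q_n=nC_n^pu^{2-p}$ for $p<2$, and $q_n=nC_n^2$ for $p\ge2$.*

*Proof.* We use the following known asymptotics.

- $\mathcal R(\ell_0[s])\sim2s\log(n/s)$ if $s\to\infty$ and $s/n\to0$ [5].
- For $C\to0$, $\mathcal R(\Theta_{p,C})\sim nC^2$ if $p\ge2$, and $\mathcal R(\Theta_{p,C})\sim nC^p(2\log C^{-p})^{1-p/2}$ if $p<2$ and $nC^p/u^p\to\infty$. See [4], or (2.34)–(2.35) in [9].

In all cases $Q\le q_n$ on $\Theta_n$, so Theorem 3.1(i) bounds the maximum risk by $(1+o(1))(q_n+\gamma u^3)$. Passing to subsequences, we may assume that $q_n\gtrsim u^3$ or that $q_n=o(u^3)$.

In the first case $\mathcal R(\Theta_n)\sim q_n$. For $\ell_0[s_n]$ and for $p<2$, apply Theorem 3.1(ii) to a vector with as many coordinates equal to $u-3\log u$ as $\Theta_n$ allows, and zeros elsewhere. For $p\ge2$, apply it to a vector with alternating coordinates $\pm C_n$. Either way we obtain the matching lower bound.

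In the second case, comparison with larger classes shows that $\mathcal R(\Theta_n)=o(u^3)$. The lower bound is then attained at $\theta=0$. ∎

Among the classes $\ell_0[s_n]$ of Theorem 3.2, the GMLEB is therefore asymptotically minimax exactly when $s_n\gg\sqrt{\log n}$. For $s_n\ll\sqrt{\log n}$ it misses even the minimax rate. By contrast, the square contraction rate $s_n\log n$ of the adaptive horseshoe in [18] has no additional term.

### 3.2 Widely spread means

**Theorem 3.3.** *Fix $0<p<\infty$.*

(i) *If $C_n=o(n)$, then $\sup_{\Theta_{p,C_n}}\mathrm E_\theta\|\hat\theta-\theta\|^2\le(1+o(1))n$.*

(ii) *For every $c>0$ there is a $c'>0$ such that $\sup_{\Theta_{p,cn}}\mathrm E_\theta\|\hat\theta-\theta\|^2\ge(1+c')n$ for all large $n$.*

*Proof.* See Appendix B. ∎

### 3.3 Adaptive minimaxity

**Theorem 3.4.** *Let $0<p<\infty$, $r=p\wedge2$ and $C_n>0$. The maximum risk of the GMLEB over $\Theta_{p,C_n}$ is asymptotic to $\mathcal R(\Theta_{p,C_n})$ if and only if*

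$$\frac{n^{1/r}C_n}{(\log n)^{(r+1)/(2r)}}\to\infty\qquad\text{and}\qquad\frac{C_n}{n}\to0 .$$

*Proof.* It suffices to argue along subsequences that lie in one of three ranges.

If $n^{1/r}C_n\le(\log n)^{\kappa_1(p)+1}$, then by Theorem 3.2 minimaxity is equivalent to $q_n/u^3\to\infty$. This is the first condition.

If $C_n\ge\sqrt n$, then $\mathcal R(\Theta_{p,C_n})\sim n$, because the ball contains the cube $[-C_n,C_n]^n$. By Theorem 3.3, minimaxity is equivalent to the second condition.

In the range between these two, (1.1) holds and Theorem 2 of [9] applies. ∎

## Appendix A: Proof of the main result on very sparse means

### A.1 Preliminaries

Put $b=\log u$, $T=u/2-b$ and $a=u+b$. Define $v>0$ by $n\varphi(v)=u^{3/2}$, so that $1/u\le u-v\lesssim b/u$. Let $\rho(y)=e^{(y^2-u^2)/4}$.

We write $\mathrm{pol}$ for a deterministic quantity of order at most $u^C$, with $C$ depending only on $A$. We write $\mathrm{neg}$ for a quantity whose absolute value is bounded by a deterministic sequence that is $O(u^{-k})$ for every $k$. Examples are $\mathrm{pol}\cdot e^{-cb^2}$ and $n^{-c}e^{Cbu}$. Finally, $\delta=\mathrm{pol}/\sqrt n$ is taken large enough for Lemma C.2 to hold. All bounds are uniform in $\theta$, and $n$ is large.

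Let $I_0=\{i:|\theta_i|\le1\}$ and let $I_1$ be its complement, so that $|I_1|\le u^A$. By equivariance we may subtract from $\theta$ its average over $I_0$, which is $O(u^{A/2}/\sqrt n)$. This increases $Q=Q(\theta)$ by at most $\mathrm{neg}$. Keeping the same index sets, we then have

$$\sum_{I_0}\theta_i=0,\qquad |\theta_i|\le2\ \text{ on }I_0,\qquad|\theta_i|\ge\tfrac12\ \text{ on }I_1 .$$

In case (ii) the new vector satisfies $\max_i|\theta_i|\le u-2b$ and $Q=\sum_i(\theta_i-\bar\theta)^2+\mathrm{neg}$. It thus suffices to bound the risk above by $(1+o(1))(Q+\gamma u^3)$, and in case (ii) also below.

A second-order Taylor expansion gives

$$\sum_{I_0}\varphi(y-\theta_i)=\varphi(y)\big(n+O(\mathrm{pol}\cdot e^{3|y|})\big). \tag{A.1}$$

Split the indices into $D=\{i\in I_0:|Y_i|\le v\}$ and its complement $S$. In sums over $D$ or $S$, functions are evaluated at $Y_i$.

Next split the prior. Let $w=\hat G(|t|>b)$, let $G_0$ be $\hat G$ conditioned on $[-b,b]$, and put

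$$h=\int L_t\,dG_0-1,\qquad U_J=\int_JL_t\,d\hat G,\qquad U=U_{\{|t|>b\}}.$$

Then $\ell=(1-w)(1+h)+U$. We call $B=\{b<|t|\le T\}$ the bulk and $B_e=\{T<|t|\le a\}$ the edge, and write $O=B\cup B_e$.

To standardize the score of the coordinates in $D$, define

$$\sigma^2(t)=n\int_{-v}^ve^{2ty}\varphi(y)\,dy,\qquad\psi_t(y)=\frac{e^{ty}}{\sigma(t)},\qquad Z_n(t)=\sum_D\psi_t-\frac{ne^{t^2/2}}{\sigma(t)}.$$

Put $\mu(dt)=\sigma(t)e^{-t^2/2}\hat G(dt)$, so that $U_J=\int_J\psi_t\,d\mu$, and let $\mu_B$ be its restriction to $B$.

For $\omega(t)=e^{|t|v}/\sigma(t)=\max_{|y|\le v}\psi_t(y)$ and $\beta=|t|-v/2$, a change of variables gives

$$\omega(t)^{-2}=u^{3/2}\int_0^{2v}e^{-2\beta z-z^2/2}\,dz\asymp\begin{cases}u^{3/2}e^{2\beta^2},&\beta\le1,\\ u^{3/2}/\beta,&\beta\ge1.\end{cases} \tag{A.2}$$

Hence $\omega(t)\lesssim u^{-1/4}$ for $|t|\le2u$. For $|t|\le T$ we have $\omega(t)=\mathrm{neg}$ and $\sigma(t)=(1+\mathrm{neg})\sqrt n\,e^{t^2}$, so that

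$$\psi_t(y)=(1+\mathrm{neg})\,\rho(y)\,e^{-(t-y/2)^2}. \tag{A.3}$$

We work on the event $\Omega=\Omega_0\cap\Omega_1$ of Lemmas C.1 and C.3, whose complement has probability $\mathrm{neg}$. Four consequences of these lemmas and of Lemma C.2 will be needed.

*(a) The complement of $\Omega$ can be ignored.* On $\Omega_0$, Lemmas 2.1(i) and C.2(iii) bound the loss by

$$2Q+\mathrm{pol}\sum_D\rho^2+\mathrm{pol}\,(u+\max_i|\varepsilon_i|)^2.$$

This has second moment $\mathrm{pol}$, because $\rho\le1$ on $[-v,v]$ and $\mathrm E\sum_D\rho^2\lesssim u$. Off $\Omega_0$, which has probability at most $n^{-5}$, the loss is at most $n(u+\max_i|\varepsilon_i|)^2$. So the loss has second moment $\mathrm{pol}$, and $\Omega^c$ contributes $\mathrm{neg}$ to the risk.

*(b) The bulk has small mass.* For integers $|k|\le u/2$, (A.3) and Lemma C.2(iii) give

$$\mu(B\cap[k-1,k+1])\,\rho(2k)\lesssim U(2k)\le\mathrm{pol}\cdot\rho(2k).$$

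Hence $\mu(B)\le\mathrm{pol}$, and $U_B$ and $U_B'$ are $\mathrm{neg}$ on $[-v,v]$.

*(c) Atoms beyond $a$ do not affect $D$.* For $y\le v$ the function $t\mapsto tL_t(y)$ decreases on $[a,\infty)$. Also $\hat G(|t|>a)\le\mathrm{pol}/n$. By Lemma C.3(ii) and (A.2), $\sum_De^{\pm aY_i}\le2\sigma^2(a/2)\lesssim u^{3/2}e^{av}$. Therefore

$$\sum_{i\in D}\int_{|t|>a}|t|L_t(Y_i)\,d\hat G(t)\le\frac{\mathrm{pol}}n\,e^{au-a^2/2}=\mathrm{pol}\cdot e^{-b^2/2}=\mathrm{neg}. \tag{A.4}$$

*(d) The score condition in the bulk.* For $t\in B$ we have $\psi_t(Y_i)/\ell(Y_i)\lesssim e^{-b^2}$ for every $i$. For $|Y_i|\le u$ this follows from (A.3) and $\ell\ge1/2$. For $|Y_i|>u$, Lemma 2.1(i) bounds the ratio by $2\sqrt n\,e^{|t||Y_i|-t^2-Y_i^2/2}$, which decreases in $|Y_i|$. Since $|S|\le\mathrm{pol}$, condition (2.1) becomes

$$Z_n(t)\le\sum_D\psi_t\Big(1-\frac1\ell\Big)+\mathrm{neg}\quad(t\in B),\qquad\text{with equality on the support of }\mu_B. \tag{A.5}$$

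### A.2 The upper bound

*Step 1: the weighted score equation.* Let

$$V(y)=\int_Ot^2L_t(y)\,d\hat G(t),\qquad W=\sum_D\frac{VU_O}{\ell}.$$

Apply (2.2) with $g(t)=t^21_O(t)$, and separate $D$ from $S$:

$$\sum_DV\Big(1-\frac1\ell\Big)=\int_Ot^2Z_n\,d\mu+\sum_{i\in S}\int_Ot^2\,\Pi(dt\mid Y_i).$$

On $[-v,v]$ we have $\ell-1\ge U_O-\delta$. By (2.2) and Lemma C.2(i), $\delta\sum_DV/\ell\le\delta a^2nw=\mathrm{neg}$. Thus

$$W\le\int_Ot^2Z_n\,d\mu+\sum_{i\in S}\int_Ot^2\,\Pi(dt\mid Y_i)+\mathrm{neg}. \tag{A.6}$$

The drift $W$ controls the loss. Indeed, for $r_i=\int_Ot\,\Pi(dt\mid Y_i)$ the Cauchy–Schwarz inequality gives

$$\sum_Dr_i^2\le\sum_D\frac{VU_O}{\ell^2}\le\frac W{1-\delta}. \tag{A.7}$$

*Step 2: the edge.* Let $\mathcal T$ consist of the points $\pm(v/2+\beta)$, where $\beta$ is an integer in $[-b-1,1]$ or a power of $2$ in $[2,u]$. Then $|\mathcal T|\lesssim b$.

By (A.2), each $t\in B_e$ has an $s\in\mathcal T$ of the same sign with $\omega(s)\omega(t)\gtrsim\omega((s+t)/2)^2$. By Lemma C.3(ii), this means that $\sum_D\psi_s\psi_t\gtrsim1$. Hence the function $q=u^{0.1}\sum_{s\in\mathcal T}\psi_s$ satisfies

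$$q\le\tfrac14\ \text{ on }[-v,v],\qquad\sum_Dq^2\lesssim u^{0.2}b^2,\qquad\sum_DqU_{B_e}\gtrsim u^{0.1}\mu(B_e).$$

For $x\ge0$ and $0\le q\le1/4$ we have $qx\le x^2/(2+x)+q^2$. By (A.4) and Lemma C.2(ii), $\ell\le2+U_O$ at the points of $D$, so that $W\ge T^2\sum_DU_{B_e}^2/(2+U_{B_e})$. It follows that

$$u^{0.1}\mu(B_e)\lesssim W/u^2+u^{0.2}b^2.$$

Since $Z_n\le u^{0.01}$, we conclude that

$$\int_{B_e}t^2Z_n\,d\mu\le o(1)\,W+o(u^3). \tag{A.8}$$

*Step 3: the bulk.* On $[-v,v]$ we have $1-1/\ell\ge(1-\mathrm{neg})U_B-2\delta$. For $t\in B$,

$$\delta\sum_D\psi_t\lesssim\delta\big(\sqrt n\,e^{-t^2/2}+u^{0.01}\big)=\mathrm{neg}.$$

So (A.5) and Lemma C.3(ii) give

$$0\le K*\mu_B\le Z_n+\mathrm{neg}\qquad\text{on the support of }\mu_B.$$

Fix $L\in\mathbb N$. Cover $B$ by closed intervals $J$ of length $L$ inside its closure, with disjoint interiors except for the outermost interval on each side. With $t_J=\max_J|t|$ we have $\sum_Jt_J^2\sim u^3/(12L)$. Write $\mu_B=\sum_J\mu_J$, where $\mu_J$ is a positive measure carried by $J$. As $K\ge0$, the last display yields

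$$\iint K\,d\mu_J\,d\mu_J\le\int Z_n\,d\mu_J+\mathrm{neg}.$$

By the definition of $F$ this implies $\int Z_n\,d\mu_J\le2F(Z_n,J)+\mathrm{neg}$. Since $Z_n\ge-\mathrm{neg}$ on the support of $\mu_B$,

$$\int_Bt^2Z_n\,d\mu\le\sum_J2t_J^2F(Z_n,J)+\mathrm{neg}. \tag{A.9}$$

By Lemma C.3(iii), the right side has expectation $(1+o(1))u^3F_L/(6L)$.

*Step 4: conclusion.* For $i\in D$ write $\hat\theta_i=c_i+r_i+e_i$, according to whether the atoms lie in $[-b,b]$, in $O$, or beyond $a$. Then $|c_i|\le2|h'(Y_i)|$, so $\mathrm E\,1_\Omega\sum_Dc_i^2=o(u^3+Q)$ by Lemma C.4. By (A.4), $\sum_D|e_i|=\mathrm{neg}$.

We claim that

$$\mathrm E\,1_\Omega\Big|\sum_D\theta_i\hat\theta_i\Big|=o(u^3+Q). \tag{A.10}$$

For $|Y_i|\le b/2$ we have $|\hat\theta_i-c_i|\le\mathrm{neg}/\sqrt n$, by Lemma C.2(iv). The Cauchy–Schwarz inequality then handles these terms. It handles the others too, because $\mathrm E\sum_{I_0}\theta_i^21\{|Y_i|>b/2\}=\mathrm{neg}$ and $\mathrm E\,1_\Omega\sum_D\hat\theta_i^2\le\mathrm{pol}$.

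Combining (A.6)–(A.10), we bound the risk by

$$\sum_{I_0}\theta_i^2+(1+o(1))\Big[\frac{F_L}{6L}u^3+\mathrm E\,1_\Omega\sum_{i\in S}\tau_i\Big]+o(u^3+Q),$$

where

$$\tau_i=(\hat\theta_i-\theta_i)^2+\int_Ot^2\,\Pi(dt\mid Y_i).$$

The quantity $\tau_i$ is the loss of coordinate $i$ plus its contribution to the score. By Lemma C.5 the expected sum is at most $(1+o(1))\sum_{I_1}\theta_i^2\wedge u^2+o(u^3)$. Taking the infimum over $L$ proves the upper bound.

### A.3 The lower bound

Let $B'=\{3b\le|t|\le T-2b\}$ and $R=\ell-1-U_B$. By Lemma C.2(ii) and (iv),

$$|R|+|R'|\le\mathrm{pol}\cdot e^{b^2}(\psi_b+\psi_{-b}+\psi_T+\psi_{-T})\qquad\text{on }[-v,v].$$

For $t\in B'$, Lemma C.3(ii) therefore gives $\sum_D\psi_t(|R|+|R'|)\le\mathrm{pol}\cdot e^{-b^2}=\mathrm{neg}$.

Since $|1-1/\ell|\le(U_B+|R|)/(1-\delta)$, it follows from (A.5) that

$$Z_n\le K*\mu_B+\mathrm{neg}\qquad\text{on }B'.$$

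It also follows that $\sum_D\psi_t|1-1/\ell|\le\mathrm{pol}$. Because $\ell'=U_B'+R'$ and $U_B'=\mathrm{neg}$, we obtain

$$\sum_D\hat\theta_i\psi_t(Y_i)=\int_BsK(s-t)\,d\mu(s)+\mathrm{neg}.$$

The range $|s-t|>b$ contributes $\mathrm{neg}$ to the integral. Hence, for $t\in B'$,

$$t\sum_D\hat\theta_i\psi_t(Y_i)\ge(t^2-b|t|)\,Z_n(t)-\mathrm{neg}. \tag{A.11}$$

Pack $B'$ with adjacent intervals $J$ of length $L$ with integer endpoints. Again $\sum_Jt_J^2\sim u^3/(12L)$. Let $\nu_J$ attain $F(Z_n,J)$, and put $g=\sum_J\int t\psi_t\,d\nu_J(t)$.

By Lemma C.6, $Z_n\ge0$ on the support of $\nu_J$, the total mass of these measures is at most $\mathrm{pol}$, and

$$\int Z_n\,d\nu_J=\iint K\,d\nu_J\,d\nu_J=2F(Z_n,J).$$

Apply $\sum_D\hat\theta_i^2\ge2\sum_D\hat\theta_ig(Y_i)-\sum_Dg^2$, together with (A.11) and Lemma C.3(ii). This gives

$$\sum_D\hat\theta_i^2\ge\sum_J\big(t_J^2-2(2L+b)u\big)\,2F(Z_n,J)-u^2\sum_{J\ne J'}\iint K\,d\nu_J\,d\nu_{J'}-\mathrm{neg}.$$

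Let $M_k=\max_{[k,k+1]}|Z_n|$. By Lemma C.6 the last sum is at most a constant times

$$\sum M_kM_l\,e^{-(|k-l|-1)^2/2},$$

summed over the pairs of unit intervals that lie in different blocks $J$. By Lemma C.3(iii) this bound has expectation $O(u/L)$, with a constant that does not depend on $L$. All these variables have second moment $\mathrm{pol}$, so restricting to $\Omega$ changes their expectations by $\mathrm{neg}$. Therefore

$$\mathrm E\,1_\Omega\sum_D\hat\theta_i^2\ge\big(F_L/(6L)-O(1/L)-o(1)\big)u^3\ge\big(\gamma-O(1/L)-o(1)\big)u^3 .$$

Together with (A.10), and letting $L\to\infty$, this shows that the risk on $D$ is at least $\sum_{I_0}\theta_i^2+\gamma u^3-o(u^3+Q)$.

In case (ii), each $i\in I_1$ has $|Y_i|\le u-b$ with probability $1-\mathrm{neg}$. On this event and $\Omega$ we have $\hat\theta_i=\mathrm{neg}$, by Lemma C.2(iii). These coordinates thus add $\sum_{I_1}\theta_i^2-\mathrm{neg}$ to the risk. ∎

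## Appendix B: Proofs of the results on widely spread means

### B.1 Proof of Theorem 3.3(i)

Let $d=\hat f'/\hat f$, so that $\hat\theta_i=Y_i+d(Y_i)$. By (2.1), $\Psi''\le0$ on the support of $\hat G$. Integrating against $\hat G$ gives

$$\sum_i(d'+d^2)(Y_i)=\sum_i\frac{\hat f''(Y_i)}{\hat f(Y_i)}\le0.$$

Consequently

$$\|\hat\theta-\theta\|^2\le\|\varepsilon\|^2+2\Lambda,\qquad\Lambda=\sum_i\big(\varepsilon_id(Y_i)-d'(Y_i)\big).$$

We show that $\mathrm E\Lambda\le o(n)$, uniformly over the ball.

Let $\Gamma_i=\int e^{z^2/4}\,\Pi(dt\mid Y_i)$, where $z=t-Y_i$. For $|y-Y_i|\le1$, the measure $\Pi(\cdot\mid y)$ is $\Pi(\cdot\mid Y_i)$ tilted by $e^{(y-Y_i)z}$. By Jensen's inequality,

$$\int(1+|z|^3)\,\Pi(dt\mid y)\le\int(1+|z|^3)e^{|z|}\,\Pi(dt\mid Y_i)\int e^{|z|}\,\Pi(dt\mid Y_i)\lesssim\Gamma_i^{1/4}.$$

Now $d(y)+y$ and $d''(y)$ are the first and third cumulants of $\Pi(\cdot\mid y)$. Hence $|d|+|d''|\le g_i:=C\Gamma_i^{1/4}$ on $[Y_i-1,Y_i+1]$. By Lemma 2.1(iii), $\sum_ig_i^4\lesssim n$.

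Fix $\eta\in(0,1)$ and $M>0$. Let $\chi_j$ be the piecewise linear hat functions on the grid $\eta\mathbb Z$, and put

$$\xi_j=\sum_i\big(\varepsilon_i\chi_j(Y_i)-\chi_j'(Y_i)\big).$$

Replace $d$ by its interpolant $\sum_jd(j\eta)\chi_j$, and separate the knots with $|d(j\eta)|\le M$ from the others. This gives

$$\Lambda\le C\eta\sum_i(1+|\varepsilon_i|)g_i+M\sum_j|\xi_j|+\frac CM\sum_ig_i^2\Big(|\varepsilon_i|+\frac1\eta\Big).$$

The first and third terms have expectations $O(\eta n)$ and $O(n/(\eta M))$.

For the second term let $\lambda_n=\sqrt{n(C_n\vee1)}=o(n)$. At most $n(C_n/\lambda_n)^p=o(n)$ indices have $|\theta_i|>\lambda_n$, and their summands contribute $o(n)$ to $\sum_j\mathrm E|\xi_j|$. The remaining indices contribute $o(n)$ at the knots with $|j\eta|>2\lambda_n+1$, since this requires $|\varepsilon_i|>\lambda_n$.

There are $O(\lambda_n/\eta)$ other knots. By Stein's identity the summands of each $\xi_j$ are centered, and their variances add up to $O(n/\eta^2)$ over all $i$ and $j$. By the Cauchy–Schwarz inequality these knots contribute $O(\sqrt{n\lambda_n/\eta^3})=o(n)$.

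Let $n\to\infty$, then $M\to\infty$, and then $\eta\to0$. ∎

### B.2 Proof of Theorem 3.3(ii)

Draw the $\theta_i$ independently from the density $(cn)^{-1}\cos^2(\pi t/(2cn))$ on $[-cn,cn]$. Then $\theta\in\Theta_{p,cn}$. This density has Fisher information $O(n^{-2})$, and hence so does the marginal density $m$ of $Y_i$.

The Bayes rule $\theta_i^*=Y_i+(m'/m)(Y_i)$ therefore has Bayes risk $n-o(1)$, and $\mathrm E\|\theta^*-Y\|^2=o(1)$. The average risk of $\hat\theta$ exceeds the Bayes risk by $\mathrm E\|\hat\theta-\theta^*\|^2$. It thus suffices to prove that $\mathrm E\sum_k|\hat\theta_k-Y_k|\gtrsim n$.

Fix $M\ge5$. Call $(i,j)$ an isolated pair if $1/2\le Y_j-Y_i\le1$ and no other observation lies within $2M$ of $Y_i$. Such pairs are disjoint. We have $m\le1/(cn)$ everywhere and $m\ge1/(2cn)$ on $[-cn/3,cn/3]$. So for large $n$ the expected number of isolated pairs is at least $ne^{-4M/c}/(20c)$.

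For an isolated pair, let $\Psi_0$ be the sum of the terms $i$ and $j$ in $\Psi/n$. Then $\Psi_0\le1$ and $(\log\Psi_0)''\le-3/4$. Call an atom of $\hat G$ near if it lies within $M$ of $Y_i$. By Lemma 2.1(ii), $\Psi_0\ge1-2e^{-M^2/2}$ at every near atom. By strong concavity, any two near atoms are within distance $0.1$.

Put

$$x_k=\int_{|t-Y_k|>M-1}|t-Y_k|\,\Pi(dt\mid Y_k).$$

If there is a near atom $s$, then $|\hat\theta_k-s|\le0.1+3x_k$ for $k=i,j$. If there is none, then $x_i\ge4$. In both cases

$$|\hat\theta_i-Y_i|+|\hat\theta_j-Y_j|\ge0.3-3(x_i+x_j).$$

By Lemma 2.1(iii), $\sum_kx_k\le3nMe^{-(M-1)^2/4}$. Summing over the isolated pairs gives

$$\mathrm E\sum_k|\hat\theta_k-Y_k|\ge n\Big(\frac{0.3\,e^{-4M/c}}{20c}-9Me^{-(M-1)^2/4}\Big).$$

The bracket is positive for large $M$. ∎

## Appendix C: Lemmas supporting the results on very sparse means

We use the notation and the normalization of Appendix A.1. Let $H^2=\int(\sqrt{\hat f}-\sqrt\varphi)^2$.

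**Lemma C.1.** *There is an event $\Omega_0$ of probability at least $1-n^{-5}$ on which $|S|\le\mathrm{pol}$, $H^2\le\mathrm{pol}/n$, and*

$$\sup_y\Big|\#\{i\in I_0:Y_i\le y\}-n\int_{-\infty}^y\varphi\Big|\le\mathrm{pol}\cdot\sqrt n .$$

*Proof.* For an event $\mathcal E$ determined by $(Y_i)_{i\in I_0}$, the Cauchy–Schwarz inequality gives $P_\theta(\mathcal E)\le e^{Q/2}P_0(\mathcal E)^{1/2}$. Put $A'=A+5$. It suffices to exclude events of this type whose $P_0$-probability is $O(e^{-u^{A'}})$.

The Dvoretzky–Kiefer–Wolfowitz inequality gives the last claim. A binomial tail bound gives $|S|\le2u^{A'}$.

For the bound on $H$ we follow Zhang [19]. By his Lemma 2, the set of all $f_G$ has an $n^{-3}$-net $\{f_j\}$ for the supremum norm on $[-v,v]$ with $e^{O(\log^2n)}$ elements. Let $\alpha(f)=\int_{-v}^v\sqrt{f\varphi}$. Let $g_j=(f_j+n^{-3})/\varphi$ on $[-v,v]$ and $g_j=1$ elsewhere. Then $\mathrm E_0\sqrt{g_j(Y_1)}\le\alpha(f_j)+u/n$.

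By Markov's inequality and a union bound, we may therefore assume that

$$\sum_{I_0}\log g_j(Y_i)<-2u^{A'}\qquad\text{whenever }\alpha(f_j)\le1-u^{A'+1}/n.$$

On the other hand, (2.1) at $t=0$ shows that each index in $S$ costs at most one unit of likelihood:

$$\sum_D\log\ell\ge\sum_D(1-1/\ell)\ge|D|-n=-|S|.$$

So the net point that approximates $\hat f$ has $\alpha(f_j)>1-u^{A'+1}/n$. Hence $H^2\le2-2\alpha(\hat f)\le\mathrm{pol}/n$. ∎

**Lemma C.2.** *On $\Omega_0$ the following hold.*

(i) $w\le\mathrm{neg}/\sqrt n$ *and* $\hat G(|t|>u)\le\mathrm{pol}/n$.

(ii) $|\int t^j\,dG_0|\le\delta b^j$ *for $j\ge1$, and* $|h|+|h'|+|h''|\le\delta(1+y^2)e^{b|y|}$ *for all $y$. On $[-u,u]$, $h\ge-\delta$.*

(iii) $1-\delta+U\le\ell\le1+\mathrm{pol}\cdot\rho$ *and* $U\le\mathrm{pol}\cdot\rho$ *on $[-u,u]$, and* $|\ell'|\le\mathrm{pol}\cdot\rho$ *on $[-v,v]$.*

(iv) $|U'(y)|\le\mathrm{neg}/\sqrt n$ *for $|y|\le b/2$. On $[-v,v]$, both $U_{(T,\infty)}$ and its derivative are at most $\mathrm{pol}\cdot e^{b^2}\psi_T$. The symmetric statement holds for $(-\infty,-T)$.*

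*Proof.* (i) Let $\pi_c$ be the standard normal probability of $\{|y|>c\}$. Under $N(t,1)$ this set has probability at least $\pi_c$, and at least $1/2$ if $|t|>c$. Hence

$$(1/2-\pi_c)\,\hat G(|t|>c)\le2H\sqrt{\pi_c}+H^2.$$

Take $c=b$ and $c=u$.

(ii) Integrating $\hat f-\varphi$ against $e^{-y^2/2}$ and $ye^{-y^2/2}$ gives

$$\int(1-e^{-t^2/4})\,d\hat G+\Big|\int te^{-t^2/4}\,d\hat G\Big|\lesssim H.$$

This bounds the first two moments of $G_0$, and the second moment controls all higher ones. The bounds on $h$ follow from a second-order expansion in $t$ and from $L_t(y)\ge1+ty-t^2/2$.

(iii) The lower bound follows from (i) and (ii). Since $\ell$ is convex, it is at least $\ell(y)$ on one of the two intervals of length $1/u$ adjacent to $y$. For $|y|\le u$ this gives

$$\big(\sqrt{\ell(y)}-1\big)_+^2\,\varphi(y)/u\lesssim H^2.$$

Now use $1/(n\varphi)=\sqrt{2\pi}\rho^2$ and $n^{-1/2}\le\rho\le1$. Convexity also bounds $|\ell'(y)|$ by $u\max_\pm|\ell(y\pm1/u)-\ell(y)|$.

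(iv) For $c\in\{b,T\}$ and $y\le2c$,

$$U_{(c,\infty)}(y)\le e^{c(y-2c)}U(2c)\le\mathrm{pol}\cdot n^{-1/2}e^{cy-c^2}.$$

For $2T\le y\le u$, use (iii) and $\rho\lesssim e^{b^2}\psi_T$. Finally, $0\le U'_{(c,\infty)}(y)\le uU_{(c,\infty)}(y+1/u)$ by convexity. ∎

**Lemma C.3.** *There is an event $\Omega_1$ of probability $1-\mathrm{neg}$ on which (i) and (ii) hold.*

(i) $Z_n(t)\le u^{0.01}$ *for $|t|\le2u$, and* $|Z_n(t)|\le u^{0.01}$ *for $|t|\le T$.*

(ii) *For $|s|,|t|\le2u$ and $\bar t=(s+t)/2$,*

$$\sum_D\psi_s\psi_t=\frac{\sigma^2(\bar t)}{\sigma(s)\sigma(t)}\big(1+O(u^{0.01}\omega(\bar t))\big).$$

*For $|s|,|t|\le T$ this equals $(1+\mathrm{neg})K(s-t)$.*

(iii) *Fix $L$. Uniformly over intervals $J$ of length $L$ in the closure of $B$, every moment of $\max_J|Z_n|$ is bounded, and $\mathrm EF(Z_n,J)\to F_L$.*

*Proof.* By (A.1),

$$\mathrm E\sum_D\psi_t^2=1+O(n^{-0.9}),\qquad\mathrm EZ_n(t)=-n\int_{|y|>v}\psi_t\varphi+O(n^{-0.4}).$$

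The truncation thus produces a negative drift. It is $\mathrm{neg}$ for $|t|\le T$, where it is bounded by $\mathrm{pol}\cdot\omega(t)$.

By Rosenthal's inequality, for each fixed $k$ the centered versions of $\sum_D\psi_t$ and $\sum_D\psi_t^2$ have $L^k$-norms $O(1)$ and $O(\omega(t))$. Differentiation in $t$ multiplies these bounds by $O(u)$, because $|\sigma'/\sigma|\le v$. On an interval of length $1/u$ the function $\omega$ changes by a bounded factor. So the same $L^k$ bounds hold for the suprema over such an interval.

Markov's inequality with large $k$, and a union bound over $O(u^2)$ intervals, prove (i) and the case $s=t$ of (ii). The general case follows because $\psi_s\psi_t$ is a multiple of $\psi_{\bar t}^2$.

For (iii), note that $\partial_t\psi_t=(y-\sigma'(t)/\sigma(t))\psi_t$. Hence $n\int_{-v}^v(\partial_t\psi_t)^2\varphi$ is the variance of $N(2t,1)$ conditioned on $[-v,v]$, which is at most $1$. For $|t|\le T$ we also have $|\partial_t\psi_t|=\mathrm{neg}$ on $[-v,v]$. So the derivative of the centered process has bounded $L^k$-norms. This gives the moment bounds, and tightness in $C(J)$.

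On $B$ the summands are uniformly $\mathrm{neg}$. The covariance is $K(s-t)+\mathrm{neg}$, since $\mathrm E\psi_t(Y_i)\lesssim n^{-1/2}e^{-t^2/2+2|t|}$ for $i\in I_0$. By Lindeberg's theorem, the translated process converges weakly to $Z$ on $[0,L]$, along any sequence of intervals and parameters. Lemma C.6 and uniform integrability finish the proof. ∎

**Lemma C.4.** $\ \mathrm E\,1_{\Omega_0}\sum_Dh'(Y_i)^2\lesssim b^6(\sqrt u+Q/u^2)$.

*Proof.* Let $N=\#\{i:|Y_i|>v\}$. By (A.1), $\mathrm EN\lesssim\sqrt u+Q/u^2$.

Integrate the equality in (2.1) against $G_0$ and subtract the inequality at $t=0$. This gives $\sum_ih(Y_i)/\ell(Y_i)\ge0$. A term with $|Y_i|>v$ is at most $1/(1-w)\le2$. The other terms with $i\in S$ are $\mathrm{neg}$. Hence

$$\sum_Dh\,\frac{(1-w)h+U-w}{\ell}\le\sum_Dh+2N+\mathrm{neg}.$$

On the left side, $\sum_DhU/\ell\ge-\delta nw=-\mathrm{neg}$. Since $\sum_D1/\ell\le n$, we also have $w\sum_Dh/\ell\le\frac14\sum_Dh^2/\ell+nw^2$. Moreover $\ell\le2$ on $[-u/2,u/2]$.

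On $[-v,v]$ the functions $h^21_{[-u/2,u/2]}$ and $h'^2$ have supremum and total variation at most $n^{-0.9}$. By the last claim of Lemma C.1, their sums over $D$ differ by $\mathrm{neg}$ from their integrals over $[-v,v]$ against $n\varphi$. By Lemma C.2(ii), $n\int_{|y|>u/2}h^2\varphi=\mathrm{neg}$. With $\|\cdot\|$ the norm of $L^2(\varphi)$, we obtain

$$n\|h\|^2\le4\sum_Dh+8N+\mathrm{neg},\qquad\sum_Dh'^2\le n\|h'\|^2+\mathrm{neg}.$$

Expand $h=\sum_{j\ge1}a_jh_j$ in orthonormal Hermite polynomials, where $a_j=\int t^j\,dG_0/\sqrt{j!}$. For $j>b^3$, Lemma C.2(ii) gives $|a_j|\le\delta4^{-j}$.

Let $\xi_j=n^{-1/2}\sum_Dh_j$. By (A.1), $\operatorname{var}\xi_j\le2$ and $|\mathrm E\xi_j|\lesssim u^{1/4}$, uniformly in $j$. Furthermore,

$$\sum_Dh\le\sqrt n\,\|h\|\Big(\sum_{j\le b^3}\xi_j^2\Big)^{1/2}+\mathrm{neg}\sum_j2^{-j}|\xi_j|.$$

Therefore $\mathrm E\,1_{\Omega_0}n\|h\|^2\lesssim b^3\sqrt u+\mathrm EN$. Finally, $\|h'\|^2=\sum_jja_j^2\le b^3\|h\|^2+\mathrm{neg}/n$. ∎

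**Lemma C.5.** $\ \mathrm E\,1_{\Omega_0}\sum_{i\in S}\tau_i\le(1+o(1))\sum_{I_1}\theta_i^2\wedge u^2+O(u^{5/2})$.

*Proof.* If $|Y_i|\le u-b$, then $\hat\theta_i$ and $U(Y_i)$ are $\mathrm{neg}$, by Lemma C.2(iii). Hence $\tau_i\le(1+\mathrm{neg})\theta_i^2+\mathrm{neg}$.

Now let $y=Y_i>u-b$; negative values are symmetric. We use the bound $\Pi(dt\mid y)\le ne^{-(t-y)^2/2}\hat G(dt)$ of Lemma 2.1(i). Each of the following sets contributes $\mathrm{neg}$ to $\int(1+(t-y)^2)\,\Pi(dt\mid y)$.

- The set $\{t<-2b\}$, because $|t-y|>u+b$ there.
- The set $\{t>u,\ |t-y|>b\}$, because $n\hat G(t>u)\le\mathrm{pol}$.
- When $y>u+3b$, the set $\{-2b\le t\le u\}$. Its posterior mass is at most $e^{-(y-u)^2/2}\ell(u)$, and $\ell(u)\le\mathrm{pol}$.

Outside these sets there are two possibilities. If $y\le u+3b$, then $-2b\le t\le u+4b$. If $y>u+3b$, then $|t-y|\le b$ and $t\notin O$. In both cases

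$$(t-y)^2+t^21_O(t)\le(u+9b)^2,$$

in the first case by convexity of $(t-y)^2+t^2$ in $t$. By Jensen's inequality,

$$\tau_i\le(1+\mathrm{neg})(u+9b+|\varepsilon_i|)^2. \tag{C.1}$$

It remains to take expectations. If $i\in I_1$ and $|\theta_i|\le u-2b$, then $|Y_i|>u-b$ has probability $\mathrm{neg}$, and $\mathrm E\,1_{\Omega_0}\tau_i\le(1+\mathrm{neg})\theta_i^2$.

If $|\theta_i|>u-2b$, then (C.1) holds for every value of $Y_i$, because $|Y_i|\le u-b$ implies $|\theta_i|\le u+|\varepsilon_i|$. The expectation is then at most $(1+o(1))(\theta_i^2\wedge u^2)$.

By (A.1) and (C.1), the indices in $I_0\cap S$ contribute $O(u^2\sqrt u)$ in total. ∎

### C.1 A technical lemma

**Lemma C.6.** *The supremum defining $F(z,J)$ is attained. A maximizer $\nu$ satisfies $z\le K*\nu$ on $J$, with equality on its support. Consequently*

$$\int z\,d\nu=\iint K\,d\nu\,d\nu=2F(z,J),\qquad\nu(J')\le e^{1/2}\max_{J'}|z|$$

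*for every unit interval $J'\subset J$. The map $z\mapsto F(z,J)$ is continuous in the supremum norm, and is bounded by a multiple of $\max_J|z|^2$. Finally, $F_L\ge L/(4\sqrt{2\pi})$.*

*Proof.* The kernel $K(s-t)$ is bounded below by a positive constant on $J\times J$. So the supremum may be restricted to measures of mass $O(\max_J|z|)$. This gives existence by weak compactness, as well as continuity and the quadratic bound.

The stated relation between $z$ and $K*\nu$ is the first-order condition. The mass bound follows by evaluating it at a support point in $J'$.

The Fourier transform of $K$ takes values in $[0,\sqrt{2\pi}]$. Therefore

$$\int_Jz_+^2\le\int_{\mathbb R}(K*\nu)^2\le\sqrt{2\pi}\iint K\,d\nu\,d\nu=2\sqrt{2\pi}\,F(z,J).$$

Take $z=Z$ and use $\mathrm EZ(t)_+^2=1/2$. ∎
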